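\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nu}{\mathsf{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Complete Proper Null Curves beyond Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi:\C^n\to\R^k$, $n\ge3$, be a real linear surjection whose kernel contains no complex null line. We characterize the domains $\Omega\subset\R^k$ that are filled at infinity by complete null curves projecting properly into $\Omega$. No regularity is assumed. The condition is a local maximum principle for the complement of $\Omega$, and the curves can be chosen embedded and of any topological type without annular ends. In particular:
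\begin{itemize}
\item A domain in $\C^m$ is filled at infinity by complete proper holomorphic curves if and only if its complement is a local maximum set. The analogue holds for minimal surfaces in $\R^n$.
\end{itemize}
For bounded Lipschitz domains satisfying the condition, and for pseudoconvex domains, we obtain all topological types and all bordered Riemann surfaces:
\begin{itemize}
\item Every pseudoconvex domain in $\C^n$ contains complete properly embedded null curves of arbitrary orientable topology.
\item A bounded $\mathcal C^2$ domain in $\C^n$ is filled at infinity by such curves if and only if, at each boundary point, the Levi form is nonnegative on some complex tangent null vector.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The Calabi--Yau problem concerns complete minimal surfaces confined to a domain of Euclidean space. Nadirashvili \cite{Na} found the first bounded example. Ferrer, Mart\'in and Meeks \cite{FMM} obtained proper examples of arbitrary topology in the convex domains and in the smooth bounded domains of $\R^3$.

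The problem has a complex counterpart. Let $n\ge3$, write $u\cdot v=\sum u_jv_j$, and set
\[
\Theta=\{v\in\C^n-\{0\}\mid v\cdot v=0\}.
\]
A \emph{null curve} is a holomorphic map from an open Riemann surface to $\C^n$ whose derivative takes values in $\Theta$. Alarc\'on and L\'opez \cite{AL} considered the projections $\Pi$ of $\C^3\equiv\R^6$ onto the coordinate subspaces not contained in a complex line. Their Main Theorem states that, for any convex domain $\Omega$ in such a subspace and any open orientable surface, there is a complete hyperbolic null curve $F$ of that topological type with $\Pi\circ F$ proper in $\Omega$. Its precise form \cite[Theorem 3.2]{AL} also keeps the ends of the curve away from a given compact convex set.

Alarc\'on and Forstneri\v c made these curves embedded \cite{AF1}, and realized every bordered Riemann surface in the ball \cite{AF2}. Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez treated convex domains in all dimensions \cite{ADFL1}, and set there the goal of finding optimal conditions on the domain. For minimal surfaces in $\R^3$ they reached all minimally convex domains \cite{ADFL2}. For ordinary holomorphic curves, Drinovec Drnov\v sek and Forstneri\v c \cite{DF1} obtained properness from a smooth exhaustion function whose Levi form has two positive eigenvalues.

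This paper replaces convexity by a local condition which is necessary and sufficient and makes sense for every domain. We need some notation to state it.

Let $\Pi:\C^n\to\R^k$ be a real linear surjection. For a smooth real function $\psi$ near $x\in\R^k$ and $v\in\C^n$, put
\begin{align*}
\partial\psi(x;v)&=d\psi_x(\Pi v)-i\,d\psi_x(\Pi(iv)),\\
\Lc\psi(x;v)&=\Hess\psi_x(\Pi v,\Pi v)+\Hess\psi_x(\Pi(iv),\Pi(iv)).
\end{align*}
The first expression is complex linear in $v$. The second one satisfies $\Delta(\psi\circ\Pi F)=\Lc\psi(\Pi F;F')$ for holomorphic $F$.

\begin{definition}
The map $\Pi$ is \emph{wide} if its kernel contains no line $\C v$, $v\in\Theta$. A smooth function $\psi$ is \emph{strictly $\Pi$-subharmonic} if $\Lc\psi(\cdot\,;v)>0$ for all $v\in\Theta$. A domain $\Omega\subset\R^k$ is \emph{$\Pi$-pseudoconvex} if no strictly $\Pi$-subharmonic function defined near a point $y\in\partial\Omega$ has a local maximum at $y$ relative to $\R^k-\Omega$.
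\end{definition}

For coordinate projections of $\C^3$, wideness has the same meaning as in \cite{AL}. For $\Pi={\rm Id}$ the above functions are the strongly null plurisubharmonic functions of \cite{DF2}.

\begin{definition}
A family of null curves \emph{fills $\Omega$ at infinity} if $\Omega$ has an exhaustion by compact sets $L_0\subset L_1\subset\cdots$ with the following property. For every $j$ and every $x\in\Omega-L_j$, some curve $F:N\to\C^n$ of the family satisfies $x\in\Pi F(N)\subset\Omega-L_j$, and $\Pi F:N\to\Omega$ is proper.
\end{definition}

We use the same expression for families of surfaces lying in $\Omega$ itself.

\begin{quote}
{\bf Main Theorem.} {\em Let $\Pi:\C^n\to\R^k$ be wide and let $\Omega\subset\R^k$ be an arbitrary domain. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\Omega$ is $\Pi$-pseudoconvex.
\item Null curves fill $\Omega$ at infinity.
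\item For every open orientable surface $M$ without annular ends, the complete embedded null curves $N\to\C^n$, with $N$ hyperbolic and homeomorphic to $M$, fill $\Omega$ at infinity.
\end{enumerate}
Suppose that $\Omega$ is $\Pi$-pseudoconvex, bounded and Lipschitz, or that $\Omega$ has a strictly $\Pi$-subharmonic exhaustion function. Then {\rm (c)} holds for every open orientable surface $M$, and also with $N$ equal to any prescribed bordered Riemann surface.}
\end{quote}

A convex domain has a smooth exhaustion function with positive definite Hessian, so the Main Theorem of \cite{AL} is a special case. The equivalence concerns filling, and not the existence of a single example. For minimal surfaces, one strictly convex boundary point already provides an example \cite[Corollary 1.5]{ADFL1}. We do not know whether annular ends can be allowed in (c) for every $\Pi$-pseudoconvex domain.

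The choice $\Pi={\rm Id}$ gives the next two results. To our knowledge they are new even for strongly pseudoconvex domains in $\C^3$.

\begin{quote}
{\bf Corollary I [Pseudoconvex domains].} {\em Through each point of a pseudoconvex domain in $\C^n$, $n\ge3$, there pass complete properly embedded null curves of every open orientable topological type, and of the conformal type of every bordered Riemann surface.}
\end{quote}

\begin{quote}
{\bf Corollary II [Smooth domains].} {\em Let $\Omega\subset\C^n$, $n\geq 3$, be a bounded domain with $\mathcal C^2$ boundary, and let $M$ be an open orientable surface. The complete embedded null curves homeomorphic to $M$ fill $\Omega$ at infinity if and only if, at each point of $\partial\Omega$, the Levi form is nonnegative on at least one null vector of the complex tangent space.}
\end{quote}

A closed subset of $\C^m$ is a \emph{local maximum set} if no strictly plurisubharmonic function has a local maximum on it; see S\l odkowski \cite{Sl}.

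\begin{quote}
{\bf Corollary III [Holomorphic curves].} {\em Let $M$ be an open orientable surface without annular ends. A domain $\Omega\subset\C^m$, $m\ge2$, is filled at infinity by complete immersed holomorphic curves homeomorphic to $M$ if and only if $\C^m-\Omega$ is a local maximum set.}
\end{quote}

The real version of this notion is that of a \emph{$(2,0)$-set} of White \cite{Wh}. This is a closed set on which no function has a local maximum at a point where its Hessian has positive trace on all $2$-planes.

\begin{quote}
{\bf Corollary IV [Minimal surfaces].} {\em Let $M$ be an open orientable surface without annular ends. A domain $\Omega\subset\R^n$, $n\ge3$, is filled at infinity by complete minimal immersions of $M$ with vanishing flux if and only if $\R^n-\Omega$ is a $(2,0)$-set.}
\end{quote}

For bounded Lipschitz domains, the last two corollaries hold for every open orientable $M$ and for every bordered Riemann surface.

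The proof of (a)$\Rightarrow$(c) uses no smooth exhaustion function. We take a maximal open set from which boundaries of null curves can be pushed towards $\partial\Omega$. Its complement obeys a differential inequality in the viscosity sense, and we compare it with $\R^k-\Omega$ by doubling variables \cite{CIL}. This is in the spirit of Bungart's use of the Perron method \cite{Bu}. The hyperplanes tangent to $\Theta$, which \cite{AL} avoids by general position, must now be dealt with. There the pushing discs have a cusp, and the null directions of a hyperplane vary only in a $1/2$-H\"older way. This exponent is just enough for the comparison.

Several tools come from earlier work. The Riemann--Hilbert method for null curves is due to \cite{AF2,ADFL1}; we prove a variant for curved and branched discs in any dimension. Moving finitely many boundary points first, and the arcs between them afterwards, follows \cite{AL} and the exposing of points in \cite{FW}. Splitting boundary curves by crosscuts is the device of Forstneri\v c \cite{Fo} for Cantor ends. Critical points are crossed with a function modelled on those of \cite{DF1}.

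\section{Preliminaries}

From now on $\Pi$ is wide. Every complex hyperplane of $\C^n$ meets $\Theta$, so $k\ge2$. We write $A^\circ$ for the interior of $A$, $\overline B(x,r)$ for a closed ball, and $\D$ for the unit disc.

\subsection{Riemann surfaces and null curves}

Let $\Ncal$ be an open Riemann surface. A \emph{region} is a compact connected subsurface with real analytic boundary. It is \emph{Runge} if its complement has no relatively compact component. Every bordered Riemann surface is the interior of a Runge region in some $\Ncal$.

For a region $M$, let $\Nu(M)$ be the set of null curves defined near $M$ and not contained in a complex line. It is nonempty \cite[Theorem 2.3]{AF1}. We shall use the following known facts.

\begin{lemma}\label{lem:known}
Let $F\in\Nu(M)$ and $P_0\in M^\circ$.
\begin{enumerate}[\rm (i)]
\item Let $\alpha$ be a smooth Jordan arc meeting $M$ exactly at its endpoints, transversally. Every continuous extension of $F$ to $M\cup\alpha$ is a uniform limit of null curves defined near $M\cup\alpha$.
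\item For each $\tau>0$, $F$ is a uniform limit on $M$ of embeddings $\hat F\in\Nu(M)$ whose intrinsic distance satisfies $\dist_{\hat F}(P_0,\partial M)>\tau$.
\end{enumerate}
\end{lemma}

For (i) see \cite[Lemma 3.5.4 and Theorem 3.6.2]{AFL}. Item (ii) is the null curve version of \cite[Lemma 4.1]{ADFL1}, stated in \cite[Lemma 2.7]{Fo}, combined with \cite[Theorems 2.3 and 2.4]{AF1}. A small translation keeps the value at $P_0$ fixed.

Suppose that $c$ is a path in $\R^k$ joining the images under $\Pi F$ of the endpoints of $\alpha$. We can lift $c$ to $\C^n$, apply (i), and restrict to a thin regular neighborhood of $M\cup\alpha$. We call this \emph{attaching a band along $c$}. The projections of the new boundary curves are as close as desired to the corresponding concatenations of $c$ with pieces of $\Pi F(\partial M)$.

\subsection{The null cone}

Given $e\in\Theta$, there are linear coordinates $(w_1,w_2,w_*)\in\C\times\C\times\C^{n-2}$ on $\C^n$, with $w_1(z)=e\cdot z$, in which $\Theta\cup\{0\}=\{w_1w_2=w_*\cdot w_*\}$. In them we define
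\begin{equation}\label{eq:S}
S:\C\times\C^{n-2}\to\Theta\cup\{0\},\qquad S(a_0,a_*)=(a_0^2,\ a_*\cdot a_*,\ a_0a_*).
\end{equation}
A null vector with $w_1\ne0$ equals $S(\sqrt{w_1},w_*/\sqrt{w_1})$. The variety $S^{-1}(0)$ has complex codimension two.

\begin{lemma}\label{lem:cone}
Let $v\in\Theta$ be a unit vector and $\ell\neq0$ a complex linear form.
\begin{enumerate}[\rm (i)]
\item There is a polynomial map $V:\C\to\Theta$ with $V(0)=v$ and $\ell\circ V\not\equiv0$.
\item There is $v'\in\Theta\cup\{0\}$ with $\ell(v')=0$ and $|v'-v|^2\le C|\ell(v)|/\|\ell\|$, where $C$ depends only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real orthogonal group is transitive on unit null vectors. So we may fix $v$, take coordinates with $v=S(1,0)$, and assume $\|\ell\|=1$. If $\mathbf e_j$ is the $j$-th basis vector of $\C^{n-2}$ and $V(s)=S(1,s\mathbf e_j)$, then
\[
\ell(V(s))=\ell_1+\ell_{j+2}s+\ell_2s^2,\qquad \ell_1=\ell(v).
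\]
For some $j$, one of these coefficients has modulus at least $c=c(n)>0$. This proves (i).

If $|\ell_1|\ge c/2$, take $v'=0$. Otherwise the polynomial is nonconstant, and a root $s$ of least modulus satisfies $|\ell_{j+2}s|\le2|\ell_1|$ and $|\ell_2s^2|\le|\ell_1|$. Hence $|s|^2\le2|\ell_1|/c\le1$, and we take $v'=V(s)$.
\end{proof}

A \emph{model disc} is a holomorphic map $\varphi:\overline\D\to\C^n$ with $\varphi(0)=0$ and $\varphi'(\zeta)=\zeta^{m-1}V(\zeta)$, where $m\ge1$, the map $V:\overline\D\to\Theta$ is holomorphic, and $e\cdot V$ has no zeros for some $e\in\Theta$.

\begin{lemma}\label{lem:disc}
Suppose that $d\psi_x\ne0$, and that $\partial\psi(x;v)=0$ and $\Lc\psi(x;v)>0$ for some $v\in\Theta$. Then there are arbitrarily small model discs $\varphi$ with $\psi(x+\Pi\varphi)>\psi(x)$ on $\partial\D$.
\end{lemma}

\begin{proof}
With $\ell=\partial\psi(x;\cdot)\neq0$ and a complex quadratic form $q$, we have
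\[
\psi(x+\Pi w)=\psi(x)+{\rm Re}\big(\ell(w)+q(w)\big)+\tfrac14\Lc\psi(x;w)+O(|w|^3).
\]
Take $V$ from Lemma \ref{lem:cone}-(i). Then $\ell(V(s))=cs^m+O(s^{m+1})$ with $c\ne0$ and $m\ge1$. Choose $\kappa\in\C$ with $c\kappa^m=-2q(v)$ and set $\phi(\zeta)=\int_0^\zeta ms^{m-1}V(\kappa s)\,ds$. Then $\phi=\zeta^mv+O(\zeta^{m+1})$ and $\ell(\phi)=-q(v)\zeta^{2m}+O(\zeta^{2m+1})$. Therefore
\[
\psi(x+\Pi\phi(\zeta))=\psi(x)+\tfrac14\Lc\psi(x;v)|\zeta|^{2m}+O(|\zeta|^{2m+1}).
\]
Take $\varphi(\zeta)=\phi(\delta\zeta)$ with $\delta>0$ small.
\end{proof}

\subsection{Maxima on products}

Let $Z\subset\R^k$ be closed. A \emph{maximal jet} of $Z$ is a limit of triples $(x_i,d\psi_i(x_i),\Hess\psi_i(x_i))$, where $\psi_i$ is smooth and $\psi_i|_Z$ has a local maximum at $x_i\in Z$. The next lemma is the theorem on sums \cite[Theorem 3.2]{CIL}, applied to the zero functions on $Z$ and $E$ and the test function $-\Psi$.

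\begin{lemma}\label{lem:sums}
Let $Z,E\subset\R^k$ be closed, and let $\Psi\in\mathcal C^2(\R^k\times\R^k)$ attain its maximum over $Z\times E$ at $(x,y)$. For each $\eta>0$ there are maximal jets $(x,d_x\Psi,Q_Z)$ of $Z$ and $(y,d_y\Psi,Q_E)$ of $E$ such that, for all $a,b\in\R^k$,
\[
Q_Z(a,a)+Q_E(b,b)\ge\Hess\Psi_{(x,y)}\big((a,b),(a,b)\big)-\eta(|a|^2+|b|^2).
\]
\end{lemma}

\subsection{Domains}\label{sec:domains}

Let $\Omega\subset\R^k$ be a domain, $E=\R^k-\Omega$, and $d=\dist(\cdot,E)\in[0,\infty]$. We work in one of three settings:
\begin{enumerate}[\rm (S1)]
\item $\Omega$ is $\Pi$-pseudoconvex and $\Ncal$ has no annular ends.
\item $\Omega$ is $\Pi$-pseudoconvex, bounded and Lipschitz.
\item $\Omega$ has a strictly $\Pi$-subharmonic exhaustion function $u$.
\end{enumerate}

In (S1) and (S2) we take numbers $r_j\searrow0$ and put
\[
L_j=\{x\mid d(x)\ge r_j,\ |x|\le1/r_j\}.
\]
In (S2), $r_0$ is so small that $\Omega\subset\overline B(0,1/r_0)$ and \eqref{eq:xi} below holds.

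In (S3), after a standard $\mathcal C^2$-small change, $u$ is a Morse function and near each critical point
\begin{equation}\label{eq:morse}
u={\rm const}+|x''|^2-|x'|^2
\end{equation}
in affine coordinates $(x',x'')$. There are at least two coordinates $x''$. Otherwise some $v\in\Theta$ would satisfy $\Pi(\C v)\subset\{x''=0\}$, and so $\Lc u(\cdot\,;v)\le0$. We put $L_j=\{u\le a_j\}$ for regular values $a_j\nearrow\infty$.

In all settings, $W_j=\Omega-L_j$. In (S1) and (S3) we may take $L_0=\emptyset$.

\begin{lemma}\label{lem:domains}
Each $W_j$ is connected. In {\rm (S2)} and {\rm (S3)} there is a complete smooth vector field $\xi$ on $\Omega$ whose forward flow preserves every $W_j$. In {\rm (S2)} it satisfies
\begin{equation}\label{eq:xi}
\langle\xi(x),y-x\rangle>0\quad\text{if }x\in W_0,\ y\in E,\ |y-x|=d(x).
\end{equation}
In {\rm (S3)} it satisfies $du(\xi)>0$ at regular points, and it is a positive multiple of $(-x',x'')$ near critical points.
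\end{lemma}

\begin{proof}
In (S3), $\Omega$ is obtained from $W_j$, up to homotopy, by attaching cells of dimension at least two. So $W_j$ is connected, and $\xi$ is a rescaled gradient-like field.

In the other settings $E\cup\{\infty\}$ is connected in the sphere $\mathbb S^k$. Otherwise $E$ would have a nonempty compact relatively open subset, and the strictly $\Pi$-subharmonic function $|y|^2$ would have a local maximum on $E$. Each point of $\mathbb S^k-L_j$ is joined to $E\cup\{\infty\}$ by a segment or a radial ray missing $L_j$. Thus the connected open sets $\mathbb S^k-L_j$ and $\Omega$ cover $\mathbb S^k$. Their intersection $W_j$ is connected by the Mayer--Vietoris sequence.

In (S2), each boundary point has a neighborhood and a truncated open cone $\Gamma$ with $y+\Gamma\subset E$ for all $y\in\partial\Omega$ in that neighborhood. If such a $y$ is nearest to $x\in\Omega$, then $\langle\cdot,y-x\rangle$ is nonnegative on $\Gamma$, hence positive on its axis. Patch the axes by a partition of unity and rescale to get a complete field. This gives \eqref{eq:xi} for small $r_0$, and so $d$ decreases along the flow in $W_0$.
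\end{proof}

\section{Main Theorem}

Fix one of the three settings. For an open set $G\subset\Omega$, let $\Nu(M;G)$ consist of the curves $F\in\Nu(M)$ with $\Pi F(\partial M)\subset G$. \emph{In {\rm (S1)} we require in addition that $\Pi F$ be null-homotopic in $G$ on each boundary curve.}

\begin{definition}\label{def:push}
Let $G,G'\subset W$ be open subsets of $\Omega$. We write $G\rightsquigarrow G'$ \emph{in $W$} if the following holds. Let $M\subset\Ncal$ be a Runge region, $F\in\Nu(M;G)$, $K\subset M^\circ$ a compact set with $\Pi F(M-K^\circ)\subset W$, $P_0\in K$, and $\epsilon>0$. Then there are a Runge region $\hat M\supset M$ and $\hat F\in\Nu(\hat M;G')$ such that:
\begin{enumerate}[\rm (i)]
\item $\hat F(P_0)=F(P_0)$ and $|\hat F-F|<\epsilon$ on $K$,
\item $\Pi\hat F(\hat M-K^\circ)\subset W$,
\item $\hat M=M$ in the settings {\rm (S2)} and {\rm (S3)}.
\end{enumerate}
\end{definition}

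For fixed $W$ this relation is reflexive and transitive. The construction rests on the next lemma, whose proof occupies Section \ref{sec:lemma}.

\begin{lemma}\label{lem:main}
For every $j\ge0$, we have $W_j\rightsquigarrow W_{j+1}$ in $W_j$.
\end{lemma}

\begin{theorem}\label{th:main}
Let $M\subset\Ncal$ be a Runge region, and let $X\in\Nu(M;W_0)$ satisfy $\Pi X(M)\subset\Omega$. Let $K\subset M^\circ$ be a region with $\Pi X(M-K^\circ)\subset W_0$, let $P_0\in K^\circ$, and let $\epsilon>0$. Then there are a domain $N$, with $M^\circ\subset N\subset\Ncal$, and an embedded null curve $Y:N\to\Pi^{-1}(\Omega)$ such that:
\begin{enumerate}[\rm (a)]
\item $N$ is homeomorphic to $\Ncal$; in {\rm (S2)} and {\rm (S3)} one may require $N=M^\circ$ instead,
\item $Y(P_0)=X(P_0)$ and $|Y-X|<\epsilon$ on $K$,
\item $Y$ is complete,
\item $\Pi Y:N\to\Omega$ is proper and $\Pi Y(N-K^\circ)\subset W_0$.
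\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the first option in (a). Let $C_1\subset C_2\subset\cdots$ be compact sets exhausting $\Ncal$. Put $(M_0,K_0,X_0,\sigma_0)=(M,K,X,{\rm Id}_\Ncal)$. Choose $\epsilon_0\in(0,\epsilon/2)$ so that every map within $2\epsilon_0$ of $X$ on $K$ sends $K$ into $\Pi^{-1}(\Omega)$.

\begin{claim}
For $j\ge1$ there are Runge regions $M_j$, regions $K_j\subset M_j^\circ$, embeddings $X_j\in\Nu(M_j;W_j)$, diffeomorphisms $\sigma_j$ of $\Ncal$ and numbers $0<\epsilon_j<\epsilon_{j-1}/2$ such that:
\begin{enumerate}[\rm (I{$_j$})]
\item $M_{j-1}\subset K_j^\circ$, $\sigma_j=\sigma_{j-1}$ on $M_{j-1}$, and $C_j\subset\sigma_j(M_j)$,
\item $X_j(P_0)=X(P_0)$ and $|X_j-X_{j-1}|<\epsilon_{j-1}$ on $K_{j-1}$,
\item $\Pi X_j(M_j-K_{j-1}^\circ)\subset W_{j-1}$ and $\Pi X_j(M_j-K_j^\circ)\subset W_j$,
\item every holomorphic map $Y$ within $2\epsilon_j$ of $X_j$ on $K_j$ is an embedding on $K_{j-1}$, and satisfies $\dist_Y(P_0,\partial K_j)>j$ and $\Pi Y(K_j-K_{j-1}^\circ)\subset W_{j-1}$.
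\end{enumerate}
\end{claim}

\begin{proof}
Assume that the objects of index $j-1$ are given. Take a Runge region $R$ containing $M_{j-1}\cup\sigma_{j-1}^{-1}(C_j)$ in its interior. Since $M_{j-1}$ is Runge, $R$ is obtained from it by adding finitely many $1$-handles and a collar.

For each handle in turn, attach a band along a path in $W_{j-1}$. Such paths exist by Lemma \ref{lem:domains}. If both ends of the band lie on one boundary curve, use the image of a boundary arc between them as the path. In (S1) both resulting loops are then null-homotopic in $W_{j-1}$. A band joining two null-homotopic loops also produces a null-homotopic loop.

We obtain a Runge region $M'$, with $M_{j-1}\subset(M')^\circ$, and a curve in $\Nu(M';W_{j-1})$. This curve is close to $X_{j-1}$ on $M_{j-1}$, and its projection sends $M'-K_{j-1}^\circ$ into $W_{j-1}$. Some diffeomorphism $h$ of $\Ncal$ fixes $M_{j-1}$ pointwise and maps $M'$ onto $R$. Set $\sigma_j=\sigma_{j-1}\circ h$.

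Apply Lemma \ref{lem:main} with the compact set $K_{j-1}$, and then Lemma \ref{lem:known}-(ii). This gives $M_j\supset M'$ and an embedding $X_j\in\Nu(M_j;W_j)$ which satisfies (II$_j$), the first part of (III$_j$), and $\dist_{X_j}(P_0,\partial M_j)>j$. Take $K_j$ so large that (I$_j$) and (III$_j$) hold and $\dist_{X_j}(P_0,\partial K_j)>j$. By the Cauchy estimates, (IV$_j$) holds for small $\epsilon_j$.
\end{proof}

Let $N=\bigcup K_j$. By (I$_j$), the maps $\sigma_j|_{M_j}$ define a homeomorphism $N\to\Ncal$. By (II$_j$), the curves $X_j$ converge on $N$ to a holomorphic map $Y$ with $dY\cdot dY=0$ and $|Y-X_j|\le2\epsilon_j$ on $K_j$. This gives (b).

By (IV$_j$), $Y$ is a complete injective immersion, and $\Pi Y(N-K_j^\circ)\subset W_j$ for all $j\geq0$. This proves (c) and (d). Being proper in $\Pi^{-1}(\Omega)$, the map $Y$ is an embedding.

For the second option in (a), attach no bands, so that $M_j=M$ for all $j$. Replace (I$_j$) by the requirement that $K_{j-1}\subset K_j^\circ$ and that the regions $K_j$ exhaust $M^\circ$.
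\end{proof}

\begin{proof}[Proof of the Main Theorem]
Give the prescribed surface a hyperbolic complex structure $\Ncal$, so that all its subdomains are hyperbolic. Start from a closed disc in $\Ncal$, or from the prescribed bordered surface. Given $x\in W_j$, a dilation and a translation provide a curve $X$ with $\Pi X(P_0)=x$ whose projection lies in a ball contained in $W_j$. Apply Theorem \ref{th:main} to the exhaustion $L_j,L_{j+1},\dots$, with $\epsilon$ small. In (S1) this proves (a)$\Rightarrow$(c). In (S2) and (S3) it proves the last assertion. The implication (c)$\Rightarrow$(b) is trivial.

Assume (b), with some exhaustion $\{L_j\}$, and suppose that (a) fails. Then there is a strictly $\Pi$-subharmonic function $\psi$ on a closed ball $D$ centered at $y\in\partial\Omega$, with $\psi\le\psi(y)=0$ on $E\cap D$. Subtracting a small multiple of $|\cdot-y|^2$, we get $\psi<0$ on $E\cap\partial D$. The compact set $\partial D\cap\{\psi\ge0\}$ then lies in some $L_j$.

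The point $y$ is not a local maximum of $\psi$ in $\R^k$. So there is $x\in D-L_j$ with $\psi(x)>0$, and necessarily $x\in\Omega$. Let $F$ be the curve given by (b) for $j$ and $x$. The preimage under $\Pi F$ of the compact set $D\cap\{\psi\ge\psi(x)\}\subset\Omega$ is compact and nonempty, and it is mapped into $D^\circ$. Hence $\psi\circ\Pi F$ has a local maximum, although its Laplacian is positive. This contradiction proves (b)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of Corollaries I--IV]
A pseudoconvex domain has a strictly plurisubharmonic exhaustion function. So Corollary I is the setting (S3) with $\Pi={\rm Id}$ and $L_0=\emptyset$.

For Corollary II, let $\Omega=\{\rho<0\}$ with $\rho$ a defining function. Suppose that $\psi|_E$ has a local maximum at $y\in\partial\Omega$. Then $d\psi_y=-\mu\,d\rho_y$ with $\mu\ge0$, and $\Hess(\psi+\mu\rho)\le0$ on $T_y\partial\Omega$. Thus a complex tangent null vector with $\Lc\rho\ge0$ has $\Lc\psi\le0$. Conversely, suppose that $\Lc\rho(y;\cdot)<0$ on all complex tangent null vectors. Then the second order Taylor polynomial at $y$ of $-\rho+\Lambda\rho^2-\delta|\cdot-y|^2$, with $\Lambda$ large and $\delta>0$ small, violates (a).

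For Corollary III, let $\Pi:\C^{m+1}\to\C^m$ forget the last coordinate, so that $\Pi(\Theta)=\C^m-\{0\}$. For Corollary IV, let $\Pi={\rm Re}$. In both cases $\Pi$ is wide, (a) is the stated condition, and the metrics induced by $F$ and $\Pi F$ are comparable. The proof of (b)$\Rightarrow$(a) applies to every holomorphic curve and every minimal surface, respectively.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

The first two steps provide deformations of a null curve on a fixed region. The third one introduces a maximal set from which boundaries can be pushed into $W_{j+1}$. The last two show that this set is all of $W_j$.

\subsection*{Step 1. Adding a curve near the boundary}

Let $F\in\Nu(M)$ and $P_0\in M^\circ$. Write $F=(F_1,F_2,F_*)$ in coordinates as in \eqref{eq:S}, with $dF_1\not\equiv0$, and put $g=dF_*/dF_1$. Let $\mathcal O(M)$ denote the functions holomorphic near $M$. For $f=(\alpha,\beta)\in\mathcal O(M)\times\mathcal O(M)^{n-2}$ set
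\begin{align*}
\Phi(f)&=S\big((1,g)+f\big)\,dF_1\\
&=\big((1+\alpha)^2dF_1,\ \ dF_2+2\beta\cdot dF_*+(\beta\cdot\beta)\,dF_1,\ \ (1+\alpha)(dF_*+\beta\,dF_1)\big).
\end{align*}
This is a holomorphic $1$-form with values in $\Theta\cup\{0\}$, and $\Phi(0)=dF$. Let $\mathcal P(f)$ be the vector of its periods on a homology basis. The next claim is the usual period domination argument \cite[Lemma 5.1]{AF1}.

\begin{claim}\label{cl:periods}
For each compact set $J\subset M-\{P_0\}$ there is a finite dimensional space $\mathcal E\subset\mathcal O(M)^{n-1}$ such that, for all $q\in J$, the map
\[
\mathcal E\ni f\longmapsto\Big(\mathcal P(f),\ \int_{P_0}^q\Phi(f),\ f(q)\Big)
\]
is a submersion at $0$.
\end{claim}

\begin{proof}
The condition is open in $q$ and independent of the path of integration, so it suffices to treat one $q$. Choose loops at $P_0$ forming a homology basis, and an arc from $P_0$ to $q$, all otherwise disjoint. By Mergelyan's theorem, $\mathcal O(M)$ is dense in the continuous functions on their union. Hence a linear relation among the components of the differential on $\mathcal O(M)^{n-1}$ holds for all continuous $f$.

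Where $dF_1\neq0$, the values of $d\Phi_0(f)$ fill the tangent space $\{w\mid w\cdot F'=0\}$ of $\Theta$. Test the relation with $f$ supported inside one of the curves. The covector attached to that curve is then a multiple of $w\mapsto w\cdot F'$ along it. Since $F$ does not lie in a line, this covector is zero. Then the coefficient of $f(q)$ is zero too.
\end{proof}

The curves $F(P_0)+\int_{P_0}\Phi(f)$, with $f\in\mathcal E$ small and $\mathcal P(f)=0$, belong to $\Nu(M)$. Taking $J=\partial M$, parametric transversality gives the following.

\begin{claim}\label{cl:gp}
If $\Sigma\subset\R^k$ is an affine subspace of codimension at least two, then $F$ is a uniform limit of curves $\hat F\in\Nu(M)$ with $\hat F(P_0)=F(P_0)$ and $\Pi\hat F(\partial M)\cap\Sigma=\emptyset$.
\end{claim}

Let $I\subset\partial M$ be a compact arc. Take a holomorphic coordinate $z=t+is$ near $I$ in which $M=\{s\ge0\}$, and a rectangle $B=I\times[0,s_0]\subset M-\{P_0\}$. Assume that $dF_1=h\,dz$ has no zeros on $B$. Below, $o(1)$ denotes a term tending to zero uniformly as $\nu\to\infty$.

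\begin{claim}\label{cl:add}
Let $a_\nu:B\to\C^{n-1}$ be smooth maps vanishing near the three sides of $B$ other than $I$. Assume that
\begin{equation}\label{eq:small}
\sup_{t\in I}\int_0^{s_0}|a_\nu(t+is)|\,ds\to0,\qquad
\sup_{z\in B}\iint_B\frac{|\bar\partial a_\nu(w)|}{|w-z|}\,dA(w)\to0.
\end{equation}
Set $H_\nu(t+is)=-i\int_s^{s_0}S(a_\nu(t+i\sigma))\,d\sigma$ on $B$, and $H_\nu=0$ elsewhere. Then for large $\nu$ there are $F_\nu\in\Nu(M)$ with $F_\nu(P_0)=F(P_0)$ and $F_\nu=F+H_\nu+o(1)$ on $M$.
\end{claim}

\begin{proof}
Extend $a_\nu/\sqrt h$ by zero to $M$. Solve $\bar\partial b_\nu=\bar\partial(a_\nu/\sqrt h)$ in $M^\circ$ with a Cauchy kernel of $\Ncal$ \cite{BS}. The solution is continuous on $M$, and $b_\nu=o(1)$ by the second condition in \eqref{eq:small}. Mergelyan's theorem, applied to $a_\nu/\sqrt h-b_\nu$, gives $A_\nu\in\mathcal O(M)^{n-1}$ with $A_\nu=a_\nu/\sqrt h+o(1)$.

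Take $\mathcal E$ from Claim \ref{cl:periods} for $J=B$. The periods can be computed outside $B$, so the polynomial maps $\mathcal P(A_\nu+\cdot)$ converge to $\mathcal P$ on $\mathcal E$. For large $\nu$, their zero sets in a fixed small ball are therefore manifolds containing points that tend to $0$. On these manifolds $f\mapsto f(q)$ is a submersion for each $q\in B$. Since $S^{-1}(0)$ has real codimension four, transversality gives $f_\nu\to0$ such that $\Phi_\nu=\Phi(A_\nu+f_\nu)$ is exact and has no zeros on $B$.

On $\overline{M-B}$ we have $\Phi_\nu=dF+o(1)$. Hence $F_\nu=F(P_0)+\int_{P_0}\Phi_\nu$ lies in $\Nu(M)$ and equals $F+o(1)$ there. On $B$, put $p=\sqrt h\,(1,g)$, so that $S(p)=F'$. Since $S$ is quadratic,
\[
\Phi_\nu/dz=S\big(p+a_\nu+o(1)\big)=F'+S(a_\nu)+O(|a_\nu|)+o(1).
\]
Integrate along vertical segments starting at $s=s_0$, and use the first condition in \eqref{eq:small}.
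\end{proof}

\subsection*{Step 2. Moving a boundary point and a boundary arc}

\begin{claim}\label{cl:point}
Let $q\in\partial M$, let $c$ be a path in $\R^k$ starting at $\Pi F(q)$, and let $\eta>0$. For each sufficiently small neighborhood $O$ of $q$ there is $\hat F\in\Nu(M)$, with $\hat F(P_0)=F(P_0)$, such that:
\begin{itemize}
\item $|\hat F-F|<\eta$ outside $O$,
\item $\Pi\hat F(O)$ lies within $\eta$ of $c$, and $\Pi\hat F(q)$ within $\eta$ of the endpoint of $c$.
\end{itemize}
\end{claim}

\begin{proof}
The cone $\Theta$ spans $\C^n$ over $\R$, so $c$ can be approximated by polygons with sides in $\Pi(\Theta)$. By iteration it suffices to treat one side $\Pi v$.

Choose $e\in\Theta$ with $e\cdot v\ne0$ and $e\cdot F'(q)\ne0$, and write $v=S(b)$. Take $B\subset O$ with $q$ at $z=0$, in the interior of $I$. On $\{{\rm Im}\,z\ge0\}$ consider, for $\nu\ge3$,
\[
\lambda_\nu(z)=\frac1{\log\nu}\,\log\frac{z+i/\nu}{z+i/\nu^2}.
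\]
We have $0\le{\rm Re}\,\lambda_\nu\le1$, $|{\rm Im}\,\lambda_\nu|\le\pi/\log\nu$ and $\lambda_\nu(0)=1$. Moreover, $\lambda_\nu\to0$ uniformly away from $0$, and
\[
0<|\lambda_\nu'(z)|\le\nu^{-1}|z+i/\nu^2|^{-2}.
\]
Let $a_\nu=\chi\sqrt{\lambda_\nu'}\,b$, where $\chi$ is a cutoff function equal to $1$ near $0$. The first quantity in \eqref{eq:small} is $O(\nu^{-1/2}\log\nu)$, and $\bar\partial a_\nu=O(\nu^{-1/2})$. Also $(1-\chi^2)\lambda'_\nu=o(1)$, so $H_\nu=\lambda_\nu v+o(1)$ on $B$. Now apply Claim \ref{cl:add}.
\end{proof}

\begin{claim}\label{cl:arc}
Let $I\subset\partial M$ be a compact arc, $O$ a neighborhood of $I$, $\varphi$ a model disc, and $\chi:I\to[0,1]$ a smooth function vanishing near the endpoints. For each $\eta>0$ there is $\hat F\in\Nu(M)$, with $\hat F(P_0)=F(P_0)$, such that:
\begin{itemize}
\item $|\hat F-F|<\eta$ on $(M-O)\cup(\partial M-I)$,
\item $|\Pi\hat F-\Pi F|<\max|\Pi\varphi|+\eta$ on $O$,
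\item $\hat F(q)$ lies within $\eta$ of $F(q)+\chi(q)^2\varphi(\partial\D)$ for all $q\in I$.
\end{itemize}
\end{claim}

\begin{proof}
The function $(e,q)\mapsto e\cdot F'(q)$ on $\Theta\times I$ is a submersion in $e$, except when $e\in\C F'(q)$. The exceptional vectors form a set of measure zero in $\Theta$. Since $I$ has real dimension one, transversality shows that $e\cdot F'$ has no zeros on $I$ for almost every $e$.

Write $\varphi'=\zeta^{m-1}V$, and choose such an $e$ for which $e\cdot V$ has no zeros. Then $V=S(b)$ with $b$ holomorphic on $\overline\D$. Take $B\subset O$ thin, and a cutoff function $\chi_1(s)$ equal to $1$ near $0$ and to $0$ near $s_0$. Put
\[
a_\nu(z)=\chi(t)\chi_1(s)\sqrt{i\nu}\,\exp(im\nu z/2)\,b\big(\exp(i\nu z)\big).
\]
Both $|a_\nu|$ and $|\bar\partial a_\nu|$ are at most $C\sqrt\nu\exp(-\nu s/2)$. Furthermore,
\[
\int_I\frac{dt}{|t+is-z|}\le C\big(1+\big|\log|s-{\rm Im}\,z|\big|\big),\qquad z\in B.
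\]
So both quantities in \eqref{eq:small} are $O(\nu^{-1/2}\log\nu)$. Finally, $S(a_\nu)=\chi^2\chi_1^2\frac{d}{dz}\varphi(\exp(i\nu z))$. Hence $H_\nu=\chi(t)^2\varphi(\exp(i\nu z))+o(1)$ on $B$, and Claim \ref{cl:add} applies.
\end{proof}

\subsection*{Step 3. A maximal open set}

Fix $j$ and write $W=W_j$. All relations $\rightsquigarrow$ are now taken in $W$. Consider the open sets $G$ such that
\[
W_{j+1}\subset G\subset W\quad\text{and}\quad G\rightsquigarrow W_{j+1}.
\]
In (S2) and (S3) we also require $G$ to be invariant under the forward flow of $\xi$.

The set $W_{j+1}$ has these properties. They pass to unions of chains, because boundary curves and null-homotopies have compact images. By Zorn's lemma there is a maximal such $G$. The set $Z=\Omega-G\subset L_{j+1}$ is compact, and we have to prove that $Z\cap W=\emptyset$.

\begin{claim}\label{cl:visc}
Let $\psi$ be smooth near $x\in Z\cap W$, with $d\psi_x\ne0$, and suppose that $\psi|_Z$ has a local maximum at $x$. In {\rm (S2)} and {\rm (S3)} assume also that $d\psi_x(\xi(x))>0$. Then $\Lc\psi(x;v)\le0$ for every $v\in\Theta$ with $\partial\psi(x;v)=0$.
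\end{claim}

\begin{proof}
Suppose not, and normalize $\psi(x)=0$. In (S1), let $\xi$ be a constant field with $d\psi_x(\xi)>0$. Let $\theta_t$ be the flow of $\xi$. Choose a small open ball $D\subset W$ centered at $x$ such that $d\psi_y(\xi(y'))>0$ for all $y,y'\in D$, and such that
\[
H=D\cap\{\psi>0\}
\]
is contractible and contained in $G$.

Take $t_0>0$, and then $\varrho>0$, so that $\overline B(\theta_tx,\varrho)\subset D$ for $0\le t\le t_0$ and $\overline B(\theta_{t_0}x,\varrho)\subset H$. Lemma \ref{lem:disc} gives a model disc with $|\Pi\varphi|<\varrho$ and $x+\Pi\varphi(\partial\D)\subset H$. Define the open sets
\[
A=\{y\mid\overline B(y,\varrho)\subset D,\ y+\Pi\varphi(\partial\D)\subset H\},\qquad T=\{y\mid\overline B(y,\varrho)\subset H\}.
\]
The function $t\mapsto\psi(\theta_tx+\Pi\varphi(\zeta))$ is increasing, so $\theta_tx\in A$ for $0\le t\le t_0$. Hence a small open ball $U$ centered at $x$ satisfies
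\[
U^+:=\bigcup_{0\le t\le t_0}\theta_t(U)\subset A,\qquad\theta_{t_0}(U)\subset T.
\]
Put $G'=G\cup U$ in (S1), and $G'=G\cup U^+$ otherwise. The latter set is forward invariant, since $T\subset G$. We shall prove that $G'\rightsquigarrow G$. As $x\in G'$, this contradicts maximality.

Let $M,F,K,P_0,\epsilon$ be as in Definition \ref{def:push}, with $F\in\Nu(M;G')$. All neighborhoods $O$ below are compact and disjoint from $K$. All errors are taken so small that the finitely many open conditions already achieved persist, and that the total change on $K$ is less than $\epsilon$.

\smallskip\noindent$\bullet$ \emph{Settings {\rm (S2)} and {\rm (S3)}.}
Divide $\partial M$ into finitely many arcs, each mapped by $\Pi F$ into $G$ or into $U^+$. Call an arc \emph{active} if it is mapped into $U^+$.

If $q$ is an endpoint of an active arc, then $\Pi F(q)=\theta_s(y)$ with $y\in U$ and $0\le s\le t_0$. The path $\theta_t(y)$, $s\le t\le t_0$, lies in $U^+$ and ends in $T$. By invariance, it lies in $G$ if it starts in $G$. Apply Claim \ref{cl:point} along this path, for each such $q$. Afterwards the active arcs are mapped into $A$ and their endpoints into $T$. The other arcs are still mapped into $G$.

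Next treat the active arcs $I$ one at a time by Claim \ref{cl:arc}. Choose $O$ with $\Pi F(O)\subset A$, and choose $\chi$ equal to $1$ except on two small compact end pieces of $I$ which are mapped into $T$. The new curve maps $I$ into $H$. Where $\chi=1$ this follows from the definition of $A$, and on the end pieces from the definition of $T$. The new curve also maps $O$ into $D\subset W$. At the end of this process $\partial M$ is mapped into $G$, and $M-K^\circ$ into $W$.

\smallskip\noindent$\bullet$ \emph{Setting {\rm (S1)}.}
We first note a topological fact. Any two distinct points on a boundary curve $\gamma$ of a Runge region $M$ are joined by an arc $\alpha$ outside $M^\circ$ such that a regular neighborhood of $M\cup\alpha$ is Runge. Indeed, the component of $\Ncal-M$ adjacent to $\gamma$ has infinite genus or infinitely many ends, since $\Ncal$ has no annular ends. In the first case take $\alpha$ nonseparating in that component. In the second case let it separate two ends of $\Ncal$. A band along $\alpha$ splits $\gamma$ into two boundary curves.

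Each boundary loop of $\Pi F$ extends to a continuous map from a square into $G\cup U$. By finitely many successive crosscuts, divide the square into cells, each mapped into $U$ or into an open ball contained in $G$. For each crosscut in turn, choose an arc $\alpha$ as above on the corresponding boundary curve, and attach a band along a path close to the image of the crosscut.

The result is a curve on a Runge region $\hat M\supset M$. It is close to $F$ on $M$, and it projects $\hat M-K^\circ$ into $W$. Each of its boundary loops is close to the image of the boundary of a cell, so it lies in $U$ or in a ball contained in $G$.

Divide the boundary curves of the first kind into arcs, declare exactly these arcs active, and apply Claims \ref{cl:point} and \ref{cl:arc} as before. No active arc meets an inactive one, so invariance of $G$ is not needed. These curves end up in the contractible set $H\subset G$, and the others stay in their balls. The final curve therefore belongs to $\Nu(\hat M;G)$.
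\end{proof}

\subsection*{Step 4. Comparison with the complement in (S1) and (S2)}

Suppose that $Z\cap W\ne\emptyset$. We have $Z\subset\overline B(0,1/r_j)$. In (S2) this holds by the choice of $r_0$. In (S1), a farthest point of $Z$ from the origin would otherwise contradict Claim \ref{cl:visc} for $\psi=|\cdot|^2$. Consequently $E\neq\emptyset$ and
\[
r_{j+1}\le d_*:=\min_Zd<r_j.
\]

Let $f(x)=\exp(\lambda|x|^2)$, where $\lambda>0$ is chosen below. For $\varepsilon>0$, let $(x,y)$ maximize
\[
\Psi(x,y)=\varepsilon f(x)-|x-y|^2
\]
over $Z\times E$. Then $y$ is a point of $E$ nearest to $x$, and $d(x)^2\le d_*^2+\varepsilon\max_Zf$. If $\varepsilon$ is small in terms of $\lambda$, then $x$ lies in a fixed compact subset of $W$, and
\[
d_x\Psi=2\langle y-x,\cdot\rangle+\varepsilon\,df_x
\]
has norm at least $r_{j+1}$. In (S2) it is also positive on $\xi(x)$, by \eqref{eq:xi} and compactness. Moreover, $d_y\Psi=2\langle x-y,\cdot\rangle\ne0$.

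Given $\eta>0$, take $Q_Z$ and $Q_E$ from Lemma \ref{lem:sums}. For $w\in\C^n$ abbreviate
\[
Q[w]=Q(\Pi w,\Pi w)+Q(\Pi(iw),\Pi(iw)),\qquad |w|_\Pi^2=|\Pi w|^2+|\Pi(iw)|^2.
\]

We first use the hypothesis on $\Omega$. Suppose that $\psi|_E$ has a local maximum at a point where $d\psi\ne0$. That point lies in $\partial\Omega$, and some unit vector $v\in\Theta$ has $\partial\psi(v)=0$ and $\Lc\psi(v)\le0$ there. Otherwise $\exp(\Lambda\psi)$ would be strictly $\Pi$-subharmonic near that point for large $\Lambda$. Passing to the limit in the maximal jet of $E$, we find a unit vector $v\in\Theta$ with
\begin{equation}\label{eq:E}
\Pi(\C v)\perp y-x,\qquad Q_E[v]\le0.
\end{equation}

Let $\ell$ be the complex linear form with real part $d_x\Psi\circ\Pi$. Its norm is bounded below in terms of $\Pi$ and $r_{j+1}$, and $\ell(v)=\varepsilon\,\partial f(x;v)$. For small $\varepsilon$, Lemma \ref{lem:cone}-(ii) gives $v'\in\Theta$ with $\ell(v')=0$, $|v'-v|=O(\sqrt\varepsilon)$ and
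\begin{equation}\label{eq:holder}
2|v'-v|_\Pi^2\le C_1\,\varepsilon\,|\partial f(x;v)|.
\end{equation}
Here $C_1$ depends only on $\Pi$ and $r_{j+1}$, and not on $\lambda$.

Let $\psi_i$ and $x_i$ define the maximal jet of $Z$. By Lemma \ref{lem:cone}-(ii) again, $v'$ is a limit of null vectors $v_i$ with $\partial\psi_i(x_i;v_i)=0$. Claim \ref{cl:visc} applies at $x_i$ for large $i$, and so $Q_Z[v']\le0$. Together with \eqref{eq:E} and Lemma \ref{lem:sums}, this yields
\begin{equation}\label{eq:sum}
\varepsilon\,\Lc f(x;v')-2|v'-v|_\Pi^2\le\eta\,\big(|v|_\Pi^2+|v'|_\Pi^2\big).
\end{equation}

On the other hand,
\[
\Lc f(x;v)=2\lambda f\,|v|_\Pi^2+\frac{|\partial f(x;v)|^2}{f}
\ge C_1|\partial f(x;v)|+f\Big(2\lambda|v|_\Pi^2-\frac{C_1^2}4\Big).
\]
Since $\Pi$ is wide, $|\cdot|_\Pi$ has a positive minimum on unit null vectors. Fix $\lambda$ so that the last term is always at least $2$. Then fix $\varepsilon$ so small that all the above holds and $\Lc f(x;v')\ge\Lc f(x;v)-1$. Neither choice depends on $\eta$. By \eqref{eq:holder}, the left side of \eqref{eq:sum} is at least $\varepsilon$. For small $\eta$ this is a contradiction.

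\subsection*{Step 5. The setting (S3)}

Suppose that $Z\cap W\ne\emptyset$, and let $c=\max_Zu>a_j$. By Claim \ref{cl:visc}, every point of $Z\cap\{u=c\}$ is critical. Take one of them as the origin of the coordinates \eqref{eq:morse}. Let $D\subset W$ be a small closed ball around it, on which $u$ and $\xi$ have their normal forms. Then $u\le c-\gamma$ on $Z\cap\partial D$ for some $\gamma>0$.

For small $\delta>0$, choose a smooth convex function $h$ on $[0,\infty)$ with $h(t)=t^2$ for $t\le\delta$, $h'(t)<2t$ for $t>\delta$, and $h'\le3\delta$. Put
\[
\tau=|x''|^2-|x'|^2+h(|x'|).
\]
As $h(|x'|)$ is convex, $\tau$ is strictly $\Pi$-subharmonic on $D$. It vanishes at the origin, and it is negative on $Z\cap\partial D$ if $\delta$ is small. So its maximum over $Z\cap D$ is attained in $D^\circ$.

We have $d\tau(\xi)>0$ outside the set $\{x''=0,\ |x'|\le\delta\}$, and $\tau=0$ on that set. By Claim \ref{cl:visc}, the maximum is therefore $0$. It follows that
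\[
Z\cap D\cap\{|x'|\le\delta\}\subset\{x''=0\}.
\]

Let $U=\{|x'|<\delta,\ |x''|<\delta\}$, whose closure lies in $D$. Orbits of $\xi$ leave $U$ only at points with $|x''|=\delta$, and these belong to $G$. Hence $G\cup U$ is forward invariant. Since $U-G\subset\{x''=0\}$ and this subspace has codimension at least two, Claim \ref{cl:gp} gives $G\cup U\rightsquigarrow G$. This contradicts maximality.

Thus $G=W_j$ in all three settings, and Lemma \ref{lem:main} is proved. \qed

\end{document}
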